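\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\p}{\partial}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title{Optimal Weinstein presentations for high-dimensional antisurgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carving a regular Lagrangian disk out of a Weinstein domain of dimension $2n$ adds a handle of index $n-1$. In the presentations of Datta, Lazarev, Mohanakumar and Wu, the critical attaching spheres pass through this handle once for each of an unbounded number of Reeb chords. For $n\ge 3$ we give presentations with the same number of handles and only $d+2$ passes, where $d\geq 1$ is the divisibility of the homology class of the disk, or four passes if this class vanishes. These numbers are optimal for every $n\geq 3$ and every $d$. As an application, every exotic Weinstein ball of dimension at least six has a presentation with three handles and three passes.
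\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

A Weinstein domain of dimension $2n$ is assembled from handles of index at most $n$, attached along isotropic spheres \cite{We, CE}. Its symplectic topology depends on the Legendrian attaching spheres of the $n$-handles, and in particular on how they run over the $(n-1)$-handles. We call an intersection point of such an attaching sphere with the belt sphere of an $(n-1)$-handle a \emph{pass}. In simply connected smooth topology, the Whitney trick removes every pass that homology does not require. For Weinstein presentations this fails, as exotic Weinstein balls show.

An $(n-1)$-handle appears whenever a regular Lagrangian disk $L$ is carved out of a Weinstein domain $X$, an operation that changes the boundary by contact antisurgery. Lazarev and Sylvan \cite{LS} used carving to construct exotic Weinstein subdomains. Datta, Lazarev, Mohanakumar and Wu \cite[Theorem 1.2]{DLMW} then described a presentation of $X\setminus L$ in terms of one for $X$. It has the same number of $n$-handles and one new $(n-1)$-handle. Each member of a set $C$ of Reeb chords between the attaching link and $\p L$ contributes a boat move and one pass through the new handle. The number $|C|$ depends on the diagram and is not bounded by the topology of $(X,L)$.

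To our knowledge, a topological bound on the number of passes was previously available only for smoothly trivial cobordisms. Lazarev \cite{La1} showed that these have presentations with two handles and $C_n$ passes, for an inexplicit constant $C_n\ge3$. He left open whether three passes suffice, and whether there is any bound for a handle that survives in homology. In \cite[Section 1.1]{La2} he observed that his argument does not seem to apply even to rational homology balls, and raised the possibility of nontrivial lower bounds.

Our goal in this paper is to determine how many passes antisurgery requires.

\subsection{Main results}
We work in the setting of \cite[Theorem 1.2]{DLMW}. Thus $L\subset X$ is a regular Lagrangian disk \cite{EGL}, presented as
$$L=D^n\subset T^*D^n\cup H_1\cup\dots\cup H_k=X,$$
where $k\ge1$ and the $H_i$ are $n$-handles attached away from $\p D^n$. Let $d\ge0$ be the divisibility of $[L]\in H_n(X,\p X)\cong\Z^k$, with $d=0$ if $[L]=0$. Put
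$$r(d)=\begin{cases} d+2 & \text{if } d\ge1,\\ 4&\text{if } d=0.\end{cases}$$
Presentations are always understood up to Weinstein homotopy.

\begin{theorem}\label{thm: main}
For $n\ge3$, the subdomain $X\setminus L$ has a Weinstein presentation with the following properties:
\begin{itemize}
\item It has one $0$-handle, one $(n-1)$-handle and $k$ handles of index $n$.
\item All but one of the $n$-handles miss the $(n-1)$-handle, and together with the $0$-handle they form a flexible domain.
\item The remaining $n$-handle passes through the $(n-1)$-handle exactly $r(d)$ times.
\end{itemize}
\end{theorem}

So the count $|C|$ of \cite{DLMW} can be replaced by $r(d)$ without adding handles. Homology forces only $d$ passes, but the surplus cannot be reduced.

\begin{theorem}\label{thm: sharp}
For every $n\ge3$ and $d\ge0$ there is a pair $(X,L)$ as above, with divisibility $d$, such that every presentation of $X\setminus L$ with one $0$-handle, one $(n-1)$-handle and $k$ handles of index $n$ has at least $r(d)$ passes.
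\end{theorem}

\begin{remark}
Theorem~\ref{thm: main} is a case of Theorem~\ref{thm: general}, which concerns cobordisms. That theorem also applies when $X$ has handles of index $2,\dots,n-1$ and $c_1(X)=0$. Unlike \cite{DLMW}, we need $n\ge3$, and we do not obtain a front diagram of the final attaching sphere, because the proof uses h-principles.
\end{remark}

As an application, we answer Lazarev's first question for simply connected cobordisms with $c_1=0$.

\begin{corollary}\label{cor: ball}
For $n\ge3$, a smoothly trivial, simply connected Weinstein cobordism with $c_1=0$ has a presentation with two handles, of index $n-1$ and $n$, and three passes. In particular, every Weinstein structure on the ball $B^{2n}$ has a presentation with three handles and three passes.
\end{corollary}

The proof of Theorem~\ref{thm: main} has three stages. We first gather all passes into a few leaves of the characteristic foliation of the belt sphere. This stage is modelled on Heller's description \cite{He} of the relations in a Grothendieck group. Next we add pairs of passes until those of each attaching sphere split into parallel copies of the passes of one new sphere $G$. Finally we slide everything over $G$, which removes all other passes and makes the other handles flexible. The idea of producing flexibility by sliding over a single handle is due to Lazarev \cite{La1}; what is new here is the control on passes.

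\subsection{Structure of the paper}
Section~\ref{sec: background} collects the results we use. Section~\ref{sec: moves} constructs the moves near a belt sphere. In Section~\ref{sec: presentations} we prove Theorem~\ref{thm: main} and Corollary~\ref{cor: ball}, give the examples that prove Theorem~\ref{thm: sharp}, and end with two questions.

\section{Background}\label{sec: background}

\subsection{Weinstein presentations and belt spheres}\label{sec: setup}
Throughout, $m=n-1\ge2$. Let $Y_0$ be a closed, simply connected contact manifold of dimension $2m+1$. Let $Z$ be a Weinstein cobordism with negative end $Y_0$ and $c_1(Z)=0$, all of whose handles have index $n-1$ or $n$. We write $Y$ for the level above the $(n-1)$-handles and $\Lambda\subset Y$ for the attaching link of the $n$-handles. A component of $\Lambda$ and its cellular chain are denoted by the same letter.

Fix an $(n-1)$-handle $h$ with belt sphere $\Gamma\cong S^{m+1}$. From now on, passes are points of $\Lambda\cap\Gamma$. The Liouville flow identifies $Y\setminus\Gamma$ with the complement of an $(m-1)$-sphere in the level obtained by omitting $h$. So $Y\setminus\Gamma$ is simply connected, and stays so when a Legendrian is removed.

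Let $D_\rho\subset\R^m$ be the disk of radius $\rho$. The boundaries at infinity of $T^*D_\rho\times\mathbb{C}$ form a basis of neighborhoods of $\Gamma$, in which $\Gamma$ is the boundary of $T^*_0D_\rho\times\mathbb{C}$. Each contains $T^*D_\rho\times S^1$, and hence a chart
$$J^1(D_\rho)=\{(q,p,z): |q|<\rho\},\qquad \alpha=dz-p\,dq,\qquad \Gamma\cap J^1(D_\rho)=\{q=0\}.$$
After a perturbation, all passes are transverse and lie in this chart. We shrink $\rho$ whenever convenient, so that the link meets the chart in one sheet $j^1f$ for each pass. We call $f(0)$ the \emph{height} of the pass and $df(0)$ its \emph{slope}. The sets $\{q=0,\ z=\mathrm{const}\}$ are the characteristic \emph{leaves} of $\Gamma$.

Since $c_1=0$ and $Y$ is simply connected, each component of $\Lambda$ has a Maslov potential, unique up to a constant. We use the convention that it increases by one from the lower to the upper sheet at a cusp. It gives each pass a \emph{degree} $\mu\in\Z$, and we choose orientations so that the sign of the pass is $(-1)^\mu$.

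\subsection{Legendrian moves}\label{sec: legendrian moves}
We use three standard moves, each of which is a Weinstein homotopy.

\smallskip\noindent\emph{Cancelling pairs.}
Let $\Delta\subset Y\setminus\Lambda$ be a Legendrian disk. One may attach an $(n-1)$-handle along $\p\Delta$, and an $n$-handle along the sphere that follows $\Delta$ and runs once over the new handle \cite[Chapter 12]{CE}. If $\p\Delta$ misses $\Gamma$, the passes of the new sphere are the points of $\Delta\cap\Gamma$.

\smallskip\noindent\emph{Handle slides} \cite[Proposition 2.17]{CM}.
Let $\Delta$ be a closed disk in a component $G$. Suppose that, in a standard neighborhood of $G$, another component $F$ contains the graph of a $C^1$-small positive function over a neighborhood of $\Delta$, with no sheet in between. Sliding $F$ over $G$ along $\Delta$ deletes the graph over $\Delta$, adds a copy of $G\setminus\Delta$ pushed slightly downwards, and joins the two along a sphere of cusps. If the graph is oriented like $\pm G$, the chain $F$ becomes $F\mp G$. A stack of sheets can be slid in turn, lowest first, along nested disks. If all passes of $G$ lie in the interior of $\Delta$, the slide deletes the corresponding passes of the graph and creates none.

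\smallskip\noindent\emph{Connected sum with an unknot} \cite{DR}.
Let $O$ be a standard flying saucer in a Darboux ball disjoint from $\Lambda$. Choose a framed isotropic arc that leaves the ball radially from the cusp edge of $O$ and ends on a component $F$. The connected sum $F\sharp O$ differs from $F\cup O$ only near the arc. Contracting $O$ and retracting the tube gives an isotopy from $F\sharp O$ to $F$, supported near the ball and the arc. A half twist of the framing shifts the Maslov potential on $O$ by one relative to that on $F$.

\smallskip
We also need the following form of Gromov's h-principle.

\begin{lemma}\label{lem: arcs}
Let $Y'$ be a simply connected contact manifold of dimension $2m+1\geq 5$ with $c_1=0$, and let $I\subset\R$ be a finite union of open intervals. Let $\phi_0,\phi_1$ be germs along $I\times\{0\}\subset\R\times\R^{m-1}$ of Legendrian embeddings into $Y'$ that are proper on $I$ and agree near its ends. Suppose that on each interval the loop of frames formed by $d\phi_0$ and $d\phi_1$ has Maslov index zero. Then a compactly supported contact isotopy takes $\phi_0$ to $\phi_1$.
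\end{lemma}

\begin{proof}
The two systems of arcs are smoothly isotopic relative to their ends. They are formally isotopic as isotropic arcs, since $\pi_1(S^{2m-1})=\pi_2(S^{2m})=0$. They are subcritical, so the h-principle \cite[Section 12.4]{EM} and isotopy extension let us assume that they coincide. The germs then give two framings of the symplectic normal bundle. On each interval these differ by a loop in $U(m-1)$ of Maslov index zero, which is contractible. The parametric neighborhood theorem for isotropic submanifolds finishes the proof.
\end{proof}

\subsection{Loose Legendrians and flexible cobordisms}
A \emph{stabilized arc} in $\R^3$ is a Legendrian arc with one Reeb chord whose front has one cusp and one crossing. Its product with the zero section of $\{|q|<a,\ |p|<b\}\subset T^*\R^{m-1}$, inside the product of a box containing the arc with this set, is a \emph{loose chart} once $ab$ is large enough \cite{Mu}. A Weinstein cobordism is \emph{flexible} if it is a composition of elementary cobordisms whose critical attaching links are loose.

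\begin{theorem}[{\cite[Chapter 14]{CE}}]\label{thm: CE}
Let $V$ be a flexible Weinstein cobordism of dimension $2n\ge6$. Any Morse function on the cobordism $V$ without critical points of index greater than $n$ is the Morse function of a flexible Weinstein structure homotopic to the given one.
\end{theorem}

\subsection{Wrapped Fukaya categories}\label{sec: fukaya}
These are needed only for Theorem~\ref{thm: sharp}. Let $\W(X)$ denote the $\Z$-graded category of twisted complexes on the wrapped Fukaya category over $\F_2$. It is invariant under Weinstein homotopy, and we use the following facts.
\begin{enumerate}
\item[(W1)] The cocores of the $n$-handles generate $\W(X)$ \cite{CDGG, GPS2}.
\item[(W2)] For a regular disk $L$ one has $\W(X\setminus L)\simeq\W(X)/L$. Subcritical handles do not change $\W$, and there is a fully faithful K\"unneth functor for products \cite{GPS2}.
\item[(W3)] For each $(n-1)$-handle there is an acyclic twisted complex with one term for each pass through it, namely the cocore of the $n$-handle making that pass, oriented according to its sign \cite[Theorem 1.1]{La2}. With $\Z$-gradings, the terms are shifts of cocores and the parity of the shift is given by the sign.
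\item[(W4)] A closed exact graded Lagrangian $K$ with a local system $M$, possibly of infinite rank, defines a $\W(X)$-module $CF^*(-,K;M)$ \cite{Ab}. Its values are bounded in degree, since $K$ is compact.
\end{enumerate}

\section{Constructions of Legendrian Moves Near a Belt Sphere}\label{sec: moves}

In this section we work in the setting of Section~\ref{sec: setup} and construct moves that add, merge and remove passes.

\subsection{Saucer move}

\begin{lemma}\label{lem: saucer}
Let $F$ be a component of $\Lambda$, let $i<j$ be real numbers, and let $c\in\Z$. There is an isotopy of $F$, in the complement of the other components, that adds a pass of height $i$ and degree $c$ and a pass of height $j$ and degree $c+1$. The other passes are unchanged.
\end{lemma}

\begin{proof}
Take a flying saucer in $J^1(D_\rho)$ whose two sheets are $z=i$ and $z=j$ over $D_{\rho/2}$. It lies in a box $\{|q|\le\rho',\ |p|\le T,\ |z|\le T\}$ with $\rho'<\rho$, where $T$ may be as large as we like. Apply the contactomorphism
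$$(q,p,z)\mapsto(q,\ p+v,\ z+\langle v,q\rangle),$$
which preserves $\Gamma$ and heights. The slopes of $\Lambda$ over $D_{\rho'}$ are bounded, so for large $|v|$ the image of the box misses $\Lambda$. Let $O$ be the image of the saucer. Form $F\sharp O$ along an arc disjoint from $\Gamma$, framed so that the lower sheet of $O$ has degree $c$.
\end{proof}

\subsection{Merging move}

\begin{proposition}\label{prop: merge}
Suppose that there are at least two passes of height less than $2$, and that these have distinct heights. After creating one cancelling pair, we can replace the two lowest passes by one pass at the lower of their heights and three passes at heights $2$, $3$ and $4$. All other passes are unchanged. The old components keep their algebraic intersection numbers with $\Gamma$, and that of the new component is zero.
\end{proposition}

\begin{proof}
Let $f_1<f_2$ define the two lowest sheets. Shrink $\rho$ so that no other front in the chart meets the region between their graphs. Choose a compactly supported function $\beta:D_\rho\to[0,1]$ with $\beta^{-1}(1)=\overline{D}_{\rho/2}$. For small $\epsilon\ge0$, let $\Lambda_\epsilon$ be obtained by replacing $f_1$ and $f_2$ with
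$$f_1+\epsilon\beta\qquad\text{and}\qquad f_1+(1-\beta)(f_2-f_1)+2\epsilon\beta.$$
For $\epsilon>0$, linear interpolation is an isotopy from $\Lambda$ to $\Lambda_\epsilon$. In the singular limit $\Lambda_0$, the two sheets coincide along the disk $A=j^1f_1|_{\overline D_{\rho/2}}$. Let $x$ be the point $A\cap\Gamma$.

Apply the construction of Lemma~\ref{lem: saucer} to $A$, with heights $2$ and $4$, in the complement of the rest of $\Lambda_0$. This gives a contact isotopy with time-one map $\psi$ such that $\psi(A)=A\sharp O$. Its support meets $\Lambda_0$ only in the interior of $A\setminus\{x\}$. The disk $\psi(A)$ meets $\Gamma$ at $x$ and at points $y_2,y_4$ of heights $2,4$. We choose the framing so that $x$ and $y_4$ have opposite signs. For small $\epsilon>0$, the link $\psi(\Lambda_\epsilon)$ contains two sheets stacked just above $\psi(A)$ and $C^\infty$-close to it. Each has three passes, near $x$, $y_2$ and $y_4$.

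Over the flat part of the lower sheet of $O$, move these two sheets vertically, keeping their order, until their passes have heights $2$ and $3$. They remain below the upper sheet of $O$. The change of slope is bounded independently of $\epsilon$, so the isotopy stays in the box around $O$ if $T$ was chosen large.

Now choose a disk in $\psi(A)$ that contains $x$ and $y_4$ in its interior and avoids the flat part of the lower sheet. Create a cancelling pair along it. The new attaching sphere $E$ has passes $x$ and $y_4$, so $E\cdot\Gamma=0$. Slide both sheets over $E$ along slightly smaller disks. This deletes their four passes near $x$ and $y_4$, and does not change algebraic intersection numbers with $\Gamma$. What remains is $x$, $y_4$ and the two passes of heights $2$ and $3$.
\end{proof}

\subsection{Absorbing move}
The next move is the main geometric step.

\begin{proposition}\label{prop: absorb}
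Suppose that a component $G$ has exactly $r$ passes $x_1,\dots,x_r$, of distinct heights. Suppose that another component $F$ has passes $y_1,\dots,y_r$ such that $y_i$ has the same height as $x_i$ and $\mu(y_i)=\mu(x_i)+c$, with $c$ independent of $i$. Then a Weinstein homotopy deletes $y_1,\dots,y_r$ and has the following properties.
\begin{enumerate}
\item[(a)] No passes are created, and the remaining passes keep their heights and degrees. The chain $F$ becomes $F-(-1)^cG$.
\item[(b)] The components other than $F$ are moved by a contact isotopy preserving $\Gamma$.
\item[(c)] The new $F$ has a loose chart that misses $\Gamma$ and all other components except $G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose an embedded arc $\gamma\subset G$ running through $x_1,\dots,x_r$ in order, and coordinates $q_1,\dots,q_m$ on $G$ in which $\gamma$ is a segment of the $q_1$-axis. Extend them to standard coordinates $(q,p,z)$ near $\gamma$ in which $\Gamma$ is the union of the fibers $\{q=x_i\}$. The leaf through $x_i$ is then $\{q=x_i,\ z=0\}$. For small $\epsilon>0$, consider the square
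$$\Sigma=\{q\in\gamma,\ z=0,\ p=s\,dq_2 \text{ with } 0\le s\le\epsilon\}.$$
Let $\gamma'$ be its edge $s=\epsilon$. This edge lies on the model sheet $j^1(\epsilon q_2)$. We choose $\epsilon$ so that $\Sigma$ contains no passes other than the $x_i$.

\smallskip\noindent\emph{Step 1: matching $F$ with the model along $\gamma'$.}
In the chart $J^1(D_\rho)$, the flow of a contact Hamiltonian $\chi(q)\langle q,w(p,z)\rangle$, with $\chi(0)=1$, preserves $\Gamma$ and acts on it by $\dot p=w$, $\dot z=0$. Leaves have dimension $m\ge2$. So we can move $y_i$ within its leaf to the point of $\gamma'$ over $x_i$, without moving $G$ or any other pass. A $C^1$-small change of the function defining the sheet then makes $F$ agree with the model near each $y_i$.

Join $y_1,\dots,y_r$ by an embedded arc in $F$ that avoids the other passes and agrees with $\gamma'$ near each $y_i$. The signs of $x_i$ and $y_i$ differ by a factor independent of $i$. Hence the parametrization of the model near the $y_i$ extends to a parametrization of a neighborhood of this arc in $F$. Between $y_i$ and $y_{i+1}$, the loop formed by $F$ and the model has Maslov index
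$$\pm\big[(\mu(y_{i+1})-\mu(y_i))-(\mu(x_{i+1})-\mu(x_i))\big]=0.$$
Lemma~\ref{lem: arcs}, applied in $Y\setminus(\Gamma\cup G)$, gives an ambient isotopy after which $F$ agrees with the model near all of $\gamma'$. Since $\dim\Sigma+m<2m+1$, a small contact isotopy supported away from $\Gamma\cup G\cup\gamma'$ then achieves $\Lambda\cap\Sigma=\gamma\cup\gamma'$. So in some neighborhood $\mathcal N$ of $\Sigma$, the link consists only of the zero section and the model sheet.

\smallskip\noindent\emph{Step 2: flattening.}
Let $\beta(q_1,q_3,\dots,q_m)$ be a cutoff function equal to $1$ near $\gamma$. Let $\kappa(q_2)$ be supported in $(-\eta,\eta)$, equal to $q_2$ near $0$, and satisfy $-\delta\le\kappa'\le1$. Isotope the sheet of $F$ through the $1$-jets of
$$f_\tau=\epsilon(q_2-\tau\beta\kappa),\qquad 0\le\tau<1.$$
We have $0<\p f_\tau/\p q_2\le\epsilon(1+\delta)$, so these sheets miss $G$. Where they move, the value of $f_\tau$ and its other derivatives are $O(\eta)$. They therefore move within $\mathcal N$, provided that the support of $\beta$, then $\delta$, and then $\eta$ are chosen small.

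On a fixed box $Q\supset\gamma$ we have $f_\tau=\epsilon(1-\tau)q_2$. Take $\tau$ close to $1$ and divide $(p,z)$ by $\epsilon(1-\tau)$. We obtain a chart that contains as large a bounded part of $J^1(Q)$ as we like. In it, the front of the link is $\{z=0\}\cup\{z=q_2\}$.

\smallskip\noindent\emph{Step 3: sliding.}
Fix a smaller box $Q_1\supset\gamma$. For small $\sigma>0$, raise the sheet of $F$ to $z=q_2+\sigma$ over $Q_1$, using a cutoff function that creates no critical points. Choose a disk $\Delta\subset Q_1\cap\{q_2\ge-\sigma/2\}$ that contains $\gamma$ in its interior and has a flat face on $\{q_2=-\sigma/2\}$. The sheet lies above $G$ near $\Delta$, so we can slide $F$ over $G$ along $\Delta$. This deletes $y_1,\dots,y_r$, and (a) and (b) follow.

Near the flat face, over $-2\sigma\le q_2\le-\sigma/4$, the new front of $F$ is the product of an $(m-1)$-disk with a plane curve. This curve rises along $z=q_2+\sigma$ to a cusp near $q_2=-\sigma/2$. It returns along the pushoff of $G$, just below $z=0$, and crosses its first branch near $q_2=-\sigma$. So it is the front of a stabilized arc. By Step 2, the momenta conjugate to the disk directions range over an arbitrarily large ball. We therefore have a loose chart. It misses $\Gamma$, and the only other component that meets it is $G$.
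\end{proof}

\subsection{Balancing}
We now show that saucer moves can always prepare a component for absorption. Let $\cR=\Z[t^{\pm1}]$, and let $\cR_+\subset\cR$ consist of the elements with nonnegative coefficients. Fix $d\ge0$, put $r=r(d)$, and let $b_1,\dots,b_r$ be the standard basis of $\cR^r$.

If all passes of a component have heights in $\{1,\dots,r\}$, its \emph{profile} is the sum of the elements $t^\mu b_i$, one for each pass of height $i$ and degree $\mu$. Its intersection number with $\Gamma$ is the image of the profile under
$$\chi:\cR^r\to\Z,\qquad \chi\Big(\sum s_ib_i\Big)=\sum s_i(-1).$$
For $i<j$, Lemma~\ref{lem: saucer} adds any $\cR_+$-multiple of $v_{ij}=b_i+tb_j$ to the profile. Define
$$w=\begin{cases} b_1+tb_2+t^2(b_3+\dots+b_r)&\text{if } d\ge1,\\ b_1+b_2+tb_3+tb_4&\text{if } d=0,\end{cases}$$
so that $\chi(w)=d$.

\begin{lemma}\label{lem: balance}
Let $s\in\cR^r$ and $c\in\Z$ satisfy $\chi(s)=cd$. Then there are $E_{ij}\in\cR_+$ and a nonzero $g\in\cR_+$ with
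$$s+\sum_{i<j}E_{ij}v_{ij}=gw\qquad\text{and}\qquad g(-1)=c.$$
\end{lemma}

\begin{proof}
We first find a relation
\begin{equation}\label{eq: relation}
g_0w=\sum_{i<j}E^0_{ij}v_{ij},\qquad g_0,E^0_{ij}\in\cR_+,\quad g_0\ne0,\quad g_0(-1)=0,
\end{equation}
such that the graph $\mathcal G$ on $\{1,\dots,r\}$ with edges $\{ij:E^0_{ij}\ne0\}$ is connected and contains the triangle $123$. For $d=0$ we use
$$2(1+t)w=v_{12}+tv_{13}+v_{24}+tv_{34}+(1+t)(v_{14}+v_{23}).$$
For $d\ge1$ we start from
$$(1+t)w=v_{12}+tv_{1r}+t^2\sum_{i=2}^{r-1}v_{i,i+1}.$$
Multiply by $1+t$, and replace the summand $t^2(v_{1r}+v_{23})$ by the equal element $t^2(v_{13}+v_{2r})$. The resulting graph contains the edge $13$ and all edges $(i,i+1)$.

Consider the quotient of $\cR^r$ by the $v_{ij}$ with $ij\in\mathcal G$. It is generated by $b_3$, since $\mathcal G$ is connected. In it, $t^2b_3=-tb_2=b_1=-tb_3$, so $1+t$ acts by zero. The quotient is thus a cyclic abelian group, and $\chi$ maps it onto $\Z$. Hence these $v_{ij}$ span $\ker\chi$ over $\cR$, and we can write
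$$s+\sum_{ij\in\mathcal G}E'_{ij}v_{ij}=cw\qquad\text{with } E'_{ij}\in\cR.$$
Add \eqref{eq: relation} multiplied by $N\sum_{|l|\le N}t^l$. For large $N$ all coefficients become nonnegative, and the coefficient of $w$ is nonzero and still takes the value $c$ at $t=-1$.
\end{proof}

\section{Weinstein presentations of subdomains}\label{sec: presentations}

\subsection{Proof of Main Theorem \ref{thm: main}}
We prove the following more general statement.

\begin{theorem}\label{thm: general}
Let $Z$ be a Weinstein cobordism of dimension $2n\ge6$ with $c_1(Z)=0$ and simply connected negative end $Y_0$. Suppose that $Z$ consists of one $(n-1)$-handle and $k\ge1$ handles of index $n$, and write $H_{n-1}(Z,Y_0)\cong\Z/d$ with $d\geq 0$. Then $Z$ is Weinstein homotopic to $V\cup h\cup H$, where $V$ is flexible and consists of $k-1$ handles of index $n$, the handle $h$ has index $n-1$, and $H$ is an $n$-handle with exactly $r(d)$ passes through $h$.
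\end{theorem}

\begin{proof}
Let $h$ be the given $(n-1)$-handle and $r=r(d)$. Every component of $\Lambda$ has intersection number with $\Gamma$ divisible by $d$. We perturb so that the passes have distinct heights.

\smallskip\noindent\emph{Step 1: reducing to the heights $1,\dots,r$.}
Suppose first that $d\ne1$, so that $r\ge4$. Choose the coordinate $z$ so that all heights lie in $[1,2)$ and the lowest is $1$. Apply Proposition~\ref{prop: merge} until at most one pass has height less than $2$. All heights now lie in $\{1,2,3,4\}$, and all intersection numbers with $\Gamma$ are still divisible by $d$.

If $d=1$, choose $z$ so that all heights exceed $1$. Create a cancelling pair along a disk in $\{z=1,\ p=0\}$ and slide every sheet in the chart over the new sphere. The slides are possible because the chart contains all of $J^1(D_\rho)$, so that we can rescale $(p,z)$. A single pass remains, at height $1$.

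Let $F_1,\dots,F_l$ be the components of the resulting link. We claim that there are integers $c_j$ and $\zeta_j$ with
\begin{equation}\label{eq: zeta}
F_j\cdot\Gamma=c_jd,\qquad \p\Big(\sum\zeta_jF_j\Big)=d\,h,\qquad\sum\zeta_jc_j=1,
\end{equation}
where $\p$ is the cellular boundary of $(Z,Y_0)$. For $d\ge1$, the first equation defines $c_j$. The chain $d\,h$ is a boundary because $H_{n-1}(Z,Y_0)\cong\Z/d$, and pairing with $\Gamma$ gives the third equation. For $d=0$ we have $H_n(Z,Y_0)\cong\Z^k\ne0$. We choose a primitive cycle $\sum\zeta_jF_j$, and then $c_j$ with $\sum\zeta_jc_j=1$.

\smallskip\noindent\emph{Step 2: absorbing.}
Take $r$ small Legendrian disks, disjoint from $\Lambda$, that meet $\Gamma$ transversely at heights $1,\dots,r$. Join consecutive disks by thin Legendrian bands along isotropic arcs in the complement of $\Lambda\cup\Gamma$. Twisting the bands changes the relative degrees arbitrarily, so we can arrange that the resulting disk has profile $w$. Create a cancelling pair along this disk, and call its attaching sphere $G$. Then $G$ has $r$ passes and $G\cdot\Gamma=d$.

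By Lemmas~\ref{lem: saucer} and \ref{lem: balance}, we can isotope each $F_j$ to have profile $g_jw$, where $g_j\in\cR_+$ is nonzero and $g_j(-1)=c_j$. The passes of $F_j$ then split into $g_j(1)\ge1$ families, each satisfying the hypothesis of Proposition~\ref{prop: absorb}. We absorb all the families of $F_1$, then all those of $F_2$, and so on. Call the resulting components $F_j'$.

By part (a) of the proposition, the $F_j'$ have no passes, and $F_j'=F_j-c_jG$ as chains. By parts (b) and (c), each $F_j'$ has a loose chart in the complement of $\Gamma\cup F_1'\cup\dots\cup F_{j-1}'$.

\smallskip\noindent\emph{Step 3: cancelling the auxiliary handles.}
Since the $F_j'$ miss $\Gamma$, we can attach their handles before $h$. Thus $Z=V\cup h\cup H$, where $H$ is attached along $G$. The cobordism $V$ consists of the $l-k+1$ handles of index $n-1$ that we created, followed by the handles on $F_1',\dots,F_l'$ in this order. By Step 2, $V$ is flexible.

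Write $\p G=d\,h+u$, where $u$ is a combination of the $(n-1)$-handles of $V$. By \eqref{eq: zeta}, $\p(\sum\zeta_jF_j')=-u$, so $u$ is a boundary in $V$. It follows that
$$\Z/d\cong H_{n-1}(Z,Y_0)\cong H_{n-1}(V,Y_0)\oplus\Z/d.$$
These groups are finitely generated, so $H_{n-1}(V,Y_0)=0$. Counting handles gives $H_n(V,Y_0)\cong\Z^{k-1}$. The cobordism $V$ and both of its ends are simply connected. By Smale's theorem \cite{Sm}, $V$ has a Morse function with exactly $k-1$ critical points, all of index $n$. By Theorem~\ref{thm: CE}, a Weinstein homotopy of $V$ realizes this function.

By Gray's theorem, this homotopy induces a contactomorphism of the positive ends of $V$. We use it to transport the attaching data of $h$ and $H$. This does not change $G\cap\Gamma$, which still consists of $r$ points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
By \cite[Theorem 1.2]{DLMW}, the domain $X\setminus L$ is obtained from the ball by attaching one $(n-1)$-handle and $k$ handles of index $n$. Since $H^2(X)=0$, we have $c_1(X\setminus L)=0$. The exact sequence
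$$H_n(X)\xrightarrow{\ \cdot L\ }\Z\to H_{n-1}(X\setminus L)\to0$$
shows that $H_{n-1}(X\setminus L)\cong\Z/d$. Apply Theorem~\ref{thm: general} with $Y_0=S^{2n-1}$. By general position, the attaching spheres of $h$ and $H$ miss the belt spheres of the $n$-handles of $V$. So we can move $h$ below those handles without changing the passes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: ball}]
By \cite{La1}, a smoothly trivial Weinstein cobordism has a presentation with two handles, of index $n-1$ and $n$. Apply Theorem~\ref{thm: general} with $d=k=1$.
\end{proof}

\subsection{Explicit examples}
We now prove Theorem~\ref{thm: sharp}. The obstruction for $d\ge1$ comes from gradings.

\begin{lemma}\label{lem: parity}
Suppose that a Weinstein domain $Z$ with $\Z$-graded $\W(Z)$ has a presentation with a single $n$-handle. Suppose that this handle passes through some $(n-1)$-handle at least once, and always with the same sign. Then every $\W(Z)$-module $\Phi$ whose values have bounded cohomology is acyclic.
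\end{lemma}

\begin{proof}
Let $C$ be the cocore, and suppose that $\Phi(C)$ is not acyclic. After a shift, its lowest nonzero cohomology lies in even degree. Call a complex with this property \emph{even}.

If $A\to B\to A'$ is an exact triangle with $A$ and $A'$ even, then $B$ is even. Indeed, let $a$ and $a'$ be the two lowest degrees. If $a\le a'$, then $H^a(A)$ injects into $H^a(B)$. If $a'<a$, then $H^{a'+1}(A)=0$, so $H^{a'}(B)$ surjects onto $H^{a'}(A')$. In both cases $B$ has no cohomology in lower degrees.

By (W3), some acyclic complex is an iterated extension of even shifts of $\Phi(C)$. This is a contradiction. So $\Phi(C)$ is acyclic, and (W1) finishes the proof.
\end{proof}

\begin{example}[The case $d\ge1$]\label{ex: positive}
Let $U$ be a regular neighborhood of a wedge of $d+1$ circles in the interior of $D^n$, so that $\chi(U)=-d$. The conormal lift of $\p U$ is a Legendrian $\Lambda_U\subset S^*D^n$. It has a graded exact filling $K_0\cong U$, obtained by smoothing the conormal of $U$. We choose the coorientation of $\p U$ so that
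$$HF^*(D^n,K_0;M)\cong H^*(U;M)$$
for local systems $M$. This is the identification of Floer and Morse cohomology in \cite{KO}; the other coorientation gives $H^*(U,\p U;M)$.

Make part of each $1$-handle of $U$ a round tube, and inscribe in it a hemisphere tangent to the tube along a meridian. The conormal lifts of these hemispheres are Legendrian disks with boundary on $\Lambda_U$. Ambient surgery along them \cite{DR} gives a Legendrian sphere $\Lambda\subset S^*D^n$, and an exact Lagrangian cobordism from $\Lambda_U$ to $\Lambda$ made of $(n-1)$-handles attached along the meridians.

Let $X$ be $T^*D^n$ with an $n$-handle attached along $\Lambda$, and let $L=D^n$, so that $k=1$. The union of $K_0$, the cobordism and the core is a closed exact Lagrangian $K\subset X$. The meridians are null-homotopic in $U$, so $\pi_1(K)=\pi_1(U)$ is free on generators $g_0,\dots,g_d$, and $K$ is graded. Since $K$ meets the cocore once, it generates $H_n(X)$. Since $K\cdot L=\pm\chi(U)$, the divisibility of $[L]$ is $d$.

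We use a standard module over a Leavitt algebra \cite{Le}. Let $M$ be the $\F_2$-vector space with basis the infinite words in the letters $0,\dots,d$ that are not eventually constant. Let $x_i:M\to M$ delete the first letter of a word if that letter is $i$, and send the word to zero otherwise. Each $x_i$ is locally nilpotent, so $g_i\mapsto1+x_i$ defines a local system on $K$. The complex computing $H^*(U;M)$ is
$$(x_0,\dots,x_d):M\to M^{d+1},$$
and this map is an isomorphism.

Let $\Phi=CF^*(-,K;M)$. By the maximum principle, strips between $L$ and $K$ stay in $T^*D^n$, so $\Phi(L)$ is acyclic. On the cocore, $\Phi$ takes the value $M\ne0$. By (W2) and (W4), $\Phi$ descends to a module over $\W(X\setminus L)$ that has bounded values and is not acyclic. The grading of $X\setminus L$ is unique, since this domain is simply connected.

Now take any presentation of $X\setminus L$ with one handle of each index $0$, $n-1$ and $n$. Its passes have algebraic count $\pm d$, and by Lemma~\ref{lem: parity} both signs occur. So there are at least $d+2$ passes.
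\end{example}

For $d=0$ the obstruction is a determinant. Let $\K=\F_2(\lambda)$. The \emph{superdeterminant} of an automorphism of a finite-dimensional $\Z/2$-graded $\K$-vector space is its determinant on the even part divided by its determinant on the odd part. The next proof adapts the action filtration argument of Abouzaid and Kragh \cite{AK}.

\begin{lemma}\label{lem: monodromy}
Let $K$ be a closed exact graded Lagrangian with a rank one local system over $\K$. Let $C_s$, $s\in S^1$, be a loop of oriented Lagrangian disks that are cylindrical at infinity. Let $\Theta\in H_1(K)$ be the intersection of $K$ with the trace of the loop. Then the superdeterminant of the monodromy on $HF^*(C_0,K;\K)$ is the holonomy along $\pm\Theta$.
\end{lemma}

\begin{proof}
A homotopy equivalence between finite based complexes over $\K$ has a torsion in $\K^\times$. Torsion is multiplicative under compositions and over filtrations, and for a self-map it is the superdeterminant on cohomology.

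After a perturbation, $K\cap C_s$ is finite for all $s$ and transverse for all but finitely many $s$. Fix $s_0$. Choose disjoint balls around the points of $K\cap C_{s_0}$, and trivialize the local system on each. For transverse parameters $s,s'$ near $s_0$, all generators lie in these balls, so the Floer complexes are based. The actions of the generators cluster near finitely many values. The differentials, the continuation maps in both directions and the homotopies between their composites and the identity all respect the filtration by clusters.

On the associated graded complexes only strips of small energy contribute. By Gromov compactness, each such strip stays in one ball, and so has coefficient in $\F_2$. The graded pieces of the continuation map are therefore homotopy equivalences defined over $\F_2$. Hence its torsion lies in $\F_2^\times=\{1\}$.

Divide $S^1$ into finitely many intervals of this kind. The torsion of the monodromy is then the product of the changes of trivialization at the generators over the endpoints, each raised to the sign of its generator. The oriented $1$-manifold $\{(s,x):x\in K\cap C_s\}$ represents $\pm\Theta$, and over each interval it lies in the chosen balls. So this product is the holonomy along $\pm\Theta$.
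\end{proof}

\begin{example}[The case $d=0$]\label{ex: zero}
Let $\Pi$ be the pair of pants obtained by removing a disk from $T^*S^1$, with the grading inherited from $T^*S^1$. The product $\Pi\times T^*S^m$ is obtained from $T^*S^m\times D^2$ by attaching two $1$-handles and two $n$-handles. Attach two $2$-handles that cancel the $1$-handles, framed so that the grading extends, and call the result $Z$. Then
$$Z=(T^*S^m\times D^2)\cup H_1\cup H_2,$$
and $H_{n-1}(Z)\cong\Z$ is generated by $S^m$.

Attaching an $n$-handle to $T^*S^m\times D^2$ along $S^m\times\{\mathrm{pt}\}$ gives the ball, with cocore the standard disk $D^n$. By general position this sphere misses the attaching spheres of $H_1$ and $H_2$. So $Z=X\setminus L$ for a pair with $k=2$ and $d=0$.

Let $\gamma\subset\Pi$ be an exact circle parallel to one of the two ends of $T^*S^1$, and let $K=\gamma\times S^m\subset Z$. Give $K$ the rank one local system with holonomy $\lambda$ along $\gamma$, and put $\Phi=HF^*(-,K;\K)$.

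\smallskip\noindent\emph{Claim. Every automorphism of an object of $\W(Z)$ acts on $\Phi$ with superdeterminant $1$.}

By (W1) and (W2), the category $\W(Z)\simeq\W(\Pi\times T^*S^m)$ is generated by the image of the K\"unneth functor. Hence $\Phi$ factors as
$$\W(Z)\xrightarrow{\ \mathrm{id}\otimes CF^*(-,S^m)\ }\W(\Pi)\xrightarrow{\ HF^*(-,\gamma;\K)\ }\{\text{graded $\K$-vector spaces}\}.$$
By \cite{AAEKO, LP}, $\W(\Pi)$ is equivalent to the bounded derived category of finitely generated modules over $S=\F_2[x,y]/(xy)$. The three arcs joining the ends correspond to $S$, $S/(y)$ and $S/(x)$, and we label them so that the last one misses $\gamma$. The second functor kills this arc, so it factors through the quotient $\W(T^*\gamma)\simeq D^b(\F_2[x^{\pm1}])$. Up to shift and duality, it is therefore extension of scalars along $x\mapsto\lambda^{\pm1}$, $y\mapsto0$.

An automorphism of a complex $P$ acts on each $H^i(P)/yH^i(P)$ modulo its $\F_2[x]$-torsion. This is a free $\F_2[x]$-module of finite rank, so the determinant lies in $\F_2[x]^\times=\{1\}$. Extending scalars proves the claim.

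\smallskip
Suppose now that $Z$ has a presentation with one $0$-handle, one $(n-1)$-handle $h$, two $n$-handles and fewer than four passes. Since $H_{n-1}(Z)\cong\Z$, each attaching sphere has algebraic intersection number zero with $\Gamma$. Adding a saucer if there are no passes, we may assume that one sphere $F$ has two passes, of opposite signs, and that the other has none.

After an isotopy, $F$ meets $h=T^*D^m\times D^2$ in the two sheets $D^m\times\{\pm1\}$. These bound the Lagrangian handle $D^m\times[-1,1]$. Its union with the core of the handle on $F$ is a smooth, orientable Lagrangian $N$ with Legendrian boundary in $S^{2n-1}$, tangent to the Liouville field. Up to Liouville homotopy, attaching these two handles is the same as attaching $T^*N$ along $\p N$; see \cite[Section 2]{EGL}.

Choose a circle in the interior of $N$ that crosses $D^m\times\{0\}$ once. The cotangent fibers over this circle form a loop of oriented Lagrangian disks $C_s$ in the completion of $Z$. The trace of the loop meets the core of $h$ once, so it is dual to a generator of $H^{n-1}(Z)$. Its intersection with $K$ is therefore $\pm[\gamma]$. By Lemma~\ref{lem: monodromy}, the monodromy on $\Phi(C_0)$ has superdeterminant $\lambda^{\pm1}$.

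On the other hand, the monodromy is induced by an isomorphism $C_0\to C_0[j]$ in $\W(Z)$, for some even $j$ \cite[Section 3]{GPS1}. If $j=0$, its superdeterminant is $1$ by the claim. If $j\ne0$, the finite-dimensional space $\Phi(C_0)$ must vanish, and the superdeterminant is again $1$. This contradiction shows that at least four passes are needed.
\end{example}

Examples~\ref{ex: positive} and \ref{ex: zero} together prove Theorem~\ref{thm: sharp}.

\subsection{Questions}
The algorithm of \cite{DLMW} produces a front diagram with many passes, while ours produces few passes but no diagram.

\begin{question}
Can the cancellation in Step 3 of the proof of Theorem~\ref{thm: general} be carried out by explicit moves in the front?
\end{question}

Both Lemma~\ref{lem: arcs} and Theorem~\ref{thm: CE} require $n\ge3$.

\begin{question}
For $n=2$, is the number of passes needed to present $X\setminus L$ bounded in terms of the smooth topology of the pair $(X,L)$?
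\end{question}

\end{document}
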